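# Testing for Causality between Stationary Time Series: Long Memory and the Exact Smoothness Threshold

Claude

*Autonomous unpublished manuscript*

We determine how regular a stationary vector time series must be for Granger causality to be testable at the root-$n$ rate without a parametric model. Each component may have long memory, short memory or anti-persistence, and the short-run filter is only Hölder continuous with exponent $s$. For $s>1/4$ we construct estimators of the infinite-order autoregressive coefficients that are root-$n$ asymptotically normal with the classical covariance matrix. They yield a portmanteau test whose asymptotic size and power we obtain uniformly over the model. The memory parameters are not estimated, and four moments suffice. For $s\le 1/4$ no procedure has these properties, and the minimax estimation rate is $n^{-2s+o(1)}$.

## 1 Introduction

Much of the work on relations between stationary time series asks two questions: whether the series are related, and which of them helps to predict the others [Granger (1969), Pierce and Haugh (1977)]. Consider $n$ observations of $X_t=(X_{1t},\dots,X_{qt})'$, where
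$$D(B)X_t=H(B)\varepsilon_t,\qquad D(z)=\operatorname{diag}\{(1-z)^{d_1},\dots,(1-z)^{d_q}\}.\tag{1}$$
Here $B$ is the backward shift, the $\varepsilon_t$ are independent and identically distributed (iid) with covariance $\Sigma$, and the $d_l$ and the power series $H$ are unknown. Write
$$\Psi(z)=D(z)^{-1}H(z)=\sum_{j\ge0}\Psi_jz^j,\qquad \Pi(z)=\Psi(z)^{-1}=\sum_{j\ge0}\Pi_jz^j=I-\sum_{j\ge1}\Phi_jz^j .$$
For a set $\mathcal S$ of index pairs, we wish to test
$$\Phi_{k,ab}=0\quad\text{for all }k\ge1\text{ and }(a,b)\in\mathcal S.\tag{2}$$
This says that series $b$ does not Granger-cause series $a$, given all the other series. Two series are uncorrelated at all lags exactly when (2) holds in both directions and $\Sigma_{12}=0$.

For the hypothesis of independence, Haugh (1976) and Hong (1996) summed squared cross-correlations of prewhitened series. Shao (2009) extended this approach to long memory, assuming either a correct parametric model or a fractional autoregression with exponentially decaying coefficients. He left the power of such tests open. It is now known that independence can be tested under very weak conditions, by shifting one series against the other [Harris (2020), Yao and Zhou (2026)]. Hypothesis (2) is not preserved by such shifts, so the dynamics must be estimated.

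The standard tool for this is an autoregression of growing order $p$. Its root-$n$ theory [Berk (1974), Lewis and Reinsel (1985), Lütkepohl and Poskitt (1996)] assumes
$$p^3/n\to0,\qquad \sqrt n\sum_{j>p}\|\Phi_j\|\to0 .\tag{3}$$
The first condition persists in recent work such as Gupta and Seo (2023). Over a class with $\sum_j j^s\|\Phi_j\|$ bounded, (3) requires $s>3/2$. Under long memory it fails, and the obstacle is real. For fractional noise, the first coefficient of the best predictor of order $p$ is $pd/(p-d)$ [Hosking (1981)], which misses $\Phi_1=d$ by $d^2/(p-d)$. Correct centering therefore needs $p/\sqrt n\to\infty$, beyond the orders treated in the long memory theory of Poskitt (2007).

The closest result known to us is due to Hidalgo (2000). He obtained a root-$n$ causality test under long memory from a two-sided distributed lag regression, with differentiability conditions on the spectra away from the origin. That method concerns causality between two groups that together make up the whole system, and it does not estimate the $\Phi_k$. For a single series, the coefficients can also be reached through the cepstrum [Hidalgo and Yajima (2002)], a device with no direct matrix analogue.

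In this article we find the exact regularity needed. Let $H$ be Hölder continuous with exponent $s$.

- If $s>1/4$, the $\Phi_k$ and $\Sigma$ can be estimated as accurately, to first order, as under (3). This holds for all memory parameters in $(-1/2,1/2)$, with one choice of tuning constants (Theorem 2.1).
- The resulting portmanteau test of (2) has a noncentral chi-squared power function, uniformly over null, local and fixed alternatives (Theorem 2.2).
- If $s\le1/4$, no test achieves this. With no smoothness at all, no valid test has power against even a fixed Gaussian autoregression of order one (Theorem 3.1).

Our estimator uses $p=n^{1-o(1)}$ lags. With many lagged regressors, feedback can bias least squares [Mikusheva and Sølvsten (2024)]. We avoid this by making Newton steps through the sample in reverse time order. The reversal is borrowed from Jain et al. (2021), who used it for stochastic gradient descent in first-order autoregressions. It is closely related to the predictable weights of Deshpande et al. (2018). That the truncation bias is a product of two approximation errors is familiar from Newey and Robins (2018) and Montiel Olea et al. (2024), and $1/4$ is also the threshold for quadratic functionals of a density [Bickel and Ritov (1988)]. The main work here is to preserve the product structure when the spectrum is rough and unbounded, so that distant parts of the sample remain strongly dependent. This rests on a pointwise bound for the multivariate finite predictor (Lemma 4.2).

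We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the operator and Hilbert–Schmidt norms, and $*$ for the conjugate transpose. Section 2 gives the estimator, the test and their asymptotic distributions. Section 3 gives the lower bound. All proofs are in the Appendix.

## 2 The Test Statistic and Its Asymptotic Distribution

Fix $q$, $L\ge1$, $\bar d\in[0,1/2)$ and $s\in(0,1/2]$.

**Assumption 2.1.** The $\varepsilon_t$ are iid with mean zero, $E|\varepsilon_t|^4\le L$ and $\Sigma\ge L^{-1}I$.

**Assumption 2.2.** We have $\max_l|d_l|\le\bar d$. The function $H$ has real coefficients, is analytic for $|z|<1$ and continuous for $|z|\le1$, and $H(0)=I$. Further, $\|H(z)^{-1}\|\le L$ for $|z|\le1$, and
$$\|H(e^{i\omega})-H(e^{iu})\|\le L|\omega-u|^s\quad\text{for all real }\omega,u .$$

Let $\mathcal C(s)$ be the class of laws of $X_t=\Psi(B)\varepsilon_t$ satisfying both assumptions. The Hölder condition follows from $\sum_jj^s\|H_j\|\le L/2$. For suitable $L$ and $\bar d$, the class $\mathcal C(1/2)$ contains any stationary invertible vector FARIMA model of the form (1), and any independent pair of the infinite-order fractional autoregressions in Shao (2009). For $s<1/2$ the short-run coefficients need not be absolutely summable.

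We fit $p$ lags and use the first $m$ of them in the test. Put $\delta=p/n$.

**Assumption 2.3.** $\sqrt n\le p<n$, $m\ge1$ and $\log(m\log n)=o\{\log(n/p)\}$.

The assumption holds, for example, if $m$ is at most a power of $\log n$ and
$$p=\lfloor n\exp(-\sqrt{\log n})\rfloor .\tag{4}$$

### 2.1 The Estimator

Let $K=\lceil\log n\rceil$ and $N=\lfloor n/\log^2n\rfloor$. In $\{p+1,\dots,n\}$ lay out intervals $\mathcal T_0,\mathcal T_1,\dots,\mathcal T_K$ from left to right, with $2p$ unused points between neighbors. Every block except $\mathcal T_1$ has length $N$, and $\mathcal T_1$ takes all the remaining points. Write $n_k=|\mathcal T_k|$. Then $n_1/n\to1$.

Put $\mathbf X_t=(X_{t-1}',\dots,X_{t-p}')'$ and $\hat\Omega=N^{-1}\sum_{t\in\mathcal T_0}\mathbf X_t\mathbf X_t'$. Let $\hat A_{K+1}$ be the least squares coefficient of $X_t$ on $\mathbf X_t$ in $\mathcal T_0$. For $k=K,K-1,\dots,1$, set
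$$\hat A_k=\hat A_{k+1}+\frac1{n_k}\sum_{t\in\mathcal T_k}(X_t-\hat A_{k+1}\mathbf X_t)\mathbf X_t'\hat\Omega^{-1}.\tag{5}$$
Generalized inverses are used where needed. Our estimators are $(\hat\Phi_1,\dots,\hat\Phi_p)=\hat A_1$ and the symmetric part $\hat\Sigma$ of
$$\frac1{n_1}\sum_{t\in\mathcal T_1}(X_t-\hat A_2\mathbf X_t)(X_t-\hat A_{K+1}\mathbf X_t)'.$$
Let $R_j=n_1^{-1}\sum_{t\in\mathcal T_1}\varepsilon_t\varepsilon_{t-j}'$ be the sample autocovariances of the unobserved innovations.

**Theorem 2.1.** *Under Assumptions 2.1–2.3, there is a constant $C$ such that, uniformly over $\mathcal C(s)$,*
$$\max_{k\le m}\Big\|\hat\Phi_k-\Phi_k-\sum_{j=1}^kR_j\Sigma^{-1}\Pi_{k-j}\Big\|+\|\hat\Sigma-R_0\|=O_p\{(m\log n)^C\varrho_n\},$$
*where $\varrho_n=\delta^{1/2-\bar d}n^{-1/2}+p^{-2s}$.*

With the choice (4), the right side is $o_p(n^{-1/2})$ for every $s>1/4$ and $\bar d<1/2$. For $s\le1/4$ it is $O_p(n^{-2s+o(1)})$. The leading term is a martingale, and $n_1$ times the covariance between its entries $(k,a,b)$ and $(l,a',b')$ is
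$$\Sigma_{aa'}\sum_{j=1}^{\min(k,l)}\big(\Pi_{k-j}'\Sigma^{-1}\Pi_{l-j}\big)_{bb'} .\tag{6}$$

**Remark 2.1.** The covariance (6) is the one obtained by Lewis and Reinsel (1985) under (3). At a Gaussian autoregression of finite order $p_0$, with $m$ fixed, it equals the information bound for $\Phi_1,\dots,\Phi_m$ in the parametric model of order $p_0+m$. No regular estimator can improve on it there. By the delta method, the theorem also gives root-$n$ inference on impulse responses at fixed horizons.

### 2.2 The Portmanteau Statistic

Let $\theta$ be the vector of the $\nu=m|\mathcal S|$ coefficients $\Phi_{k,ab}$ with $k\le m$ and $(a,b)\in\mathcal S$. Let $V$ be the corresponding $\nu\times\nu$ matrix (6). Define $\hat\theta$ and $\hat V$ by substituting $\hat\Phi_k$ and $\hat\Sigma$, and put
$$T_n=n_1\hat\theta'\hat V^{-1}\hat\theta .$$
Denote by $\chi^2_\nu(x)$ a chi-squared variable with noncentrality $x$, and by $c_{\nu,\alpha}$ the upper $\alpha$-quantile of $\chi^2_\nu(0)$.

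**Theorem 2.2.** *Let Assumptions 2.1–2.3 hold, and suppose that $p^{2s}\ge n^{1/2+\epsilon}$ for some $\epsilon>0$. This is true of (4) whenever $s>1/4$. Then for each $\alpha\in(0,1)$,*
$$\sup_{\mathcal C(s)}\Big|P(T_n>c_{\nu,\alpha})-P\{\chi^2_\nu(n_1\theta'V^{-1}\theta)>c_{\nu,\alpha}\}\Big|\to0 .$$

The test thus has asymptotic size $\alpha$, uniformly under (2). For fixed $m$ it detects alternatives of order $n^{-1/2}$. If $m\to\infty$, then under (2)
$$\frac{T_n-\nu}{\sqrt{2\nu}}\to_D N(0,1).$$
If instead $n\theta'V^{-1}\theta/\sqrt{2\nu}\to\beta$, the limit is $N(\beta,1)$. With $m\to\infty$ the test is also consistent against every fixed alternative in $\mathcal C(s)$, since $\theta'V^{-1}\theta\ge\theta_i^2/V_{ii}$ for each coordinate $i$.

**Remark 2.2.** To test independence of two series, take $\mathcal S=\{(1,2),(2,1)\}$ and add $n_1\hat\Sigma_{12}^2/(\hat\Sigma_{11}\hat\Sigma_{22})$ to $T_n$. Under independence, the proof of Theorem 2.2 applies with the extra coordinate $\varepsilon_{1t}\varepsilon_{2t}$ and gives $2m+1$ degrees of freedom.

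## 3 Necessity of the Smoothness Condition

Take $q=2$ and $L\ge8$. In this section $s=0$ is allowed, in which case Assumption 2.2 only bounds $H$ and its inverse. Let $P_\vartheta$ be the law of
$$X_{1t}=\vartheta X_{2,t-1}+\varepsilon_{1t},\qquad X_{2t}=\varepsilon_{2t},\qquad \varepsilon_t\sim N(0,I).$$

**Theorem 3.1.** *Let $0\le s\le1/2$, $n\ge1$ and $0<\vartheta\le n^{-2s}/8$. Then $P_\vartheta\in\mathcal C(s)$. Moreover, there is a Gaussian law in $\mathcal C(s)$ under which $X_2$ does not Granger-cause $X_1$, and under which $(X_1,\dots,X_n)$ has exactly the same distribution as under $P_\vartheta$.*

A test of level $\alpha$ over $\mathcal C(s)$ therefore has power at most $\alpha$ against $P_\vartheta$. For $s\le1/4$ this covers $\vartheta=n^{-1/2}/8$. So no test has the size and local power stated in Theorem 2.2, and no estimator satisfies the expansion in Theorem 2.1 with remainder $o_p(n^{-1/2})$.

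Likewise, any estimator of $\Phi_{1,12}$ errs by at least $n^{-2s}/16$, with probability at least $1/2$, under some law in $\mathcal C(s)$. Together with Theorem 2.1, this shows that the minimax rate is $n^{-1/2}$ for $s>1/4$ and $n^{-2s+o(1)}$ for $s\le1/4$, whatever the value of $\bar d$. The laws in the proof have $\sum_jj^s\|H_j\|$ bounded, so the threshold is the same under weighted summability.

For $s=0$ the alternative is fixed. This is an analogue of the hardness theorem of Shah and Peters (2020) for conditional independence, within Gaussian processes whose spectra are bounded above and below.

Several questions remain. We have not shown that ordinary least squares attains the threshold, and the factor $n^{o(1)}$ below the threshold may be removable. The proofs use independent innovations. The tuning constants were chosen for the asymptotic argument, and we have not studied finite-sample performance.

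## 4 Appendix

Except in the proof of Theorem 3.1, $n$ is large. The positive constants $C$ and $\gamma$ depend only on $q,s,\bar d,L,\epsilon$, and may change between occurrences. We write $x\lesssim y$ for $x\le C(m\log n)^Cy$, and $\tilde O_p(y)$ for $O_p\{(m\log n)^Cy\}$. By Assumption 2.3, $\delta^\gamma(m\log n)^C\to0$ for all $\gamma$ and $C$. Also $m\le p/2$ and $n\lesssim n_k\le n$.

Functions of $z=e^{i\omega}$ are regarded as functions of $\omega\in[-\pi,\pi]$. Integrals and the norms $\|\cdot\|_\ell$ refer to $d\omega/2\pi$. The spectral density of $X_t$ is then $f=\Psi\Sigma\Psi^*$. For a row polynomial $P$, put $\|P\|_f^2=\int PfP^*$. By Assumptions 2.1 and 2.2, $\|P\|_f$ is within constant factors of $\|PD^{-1}\|_2$.

Let $\eta_t=\Sigma^{-1/2}\varepsilon_t$. Fix a block $\mathcal T_k$. For vector sequences $Y_t,Z_t$ that are linear in the innovations, define
$$\Gamma(Y)=(EY_t'Y_u)_{t,u\in\mathcal T_k},\qquad \mathcal A(Y,Z)=\frac1{n_k}\sum_{t\in\mathcal T_k}(Y_tZ_t'-EY_tZ_t').$$
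In the scalar case, $\sum_tY_tZ_t$ is a quadratic form $\sum_{i,j}\eta_i'M_{ij}\eta_j$. Its variance is at most $C\sum_{i,j}\|M_{ij}\|_{HS}^2=C\operatorname{tr}\{\Gamma(Y)\Gamma(Z)\}$. Summing over coordinates gives
$$E\|\mathcal A(Y,Z)\|_{HS}^2\lesssim n^{-1}\|\Gamma(Y)\|\max_tE|Z_t|^2,\tag{7}$$
and the same bound holds with $Y$ and $Z$ interchanged on the right. For stationary $Y$, the norm $\|\Gamma(Y)\|$ is at most the supremum of the trace of its spectral density.

Let $A\mathbf X_t=\sum_{j\le p}A_jX_{t-j}$ be the best linear predictor of order $p$, and let $\Pi^{(p)}(z)=I-\sum_{j\le p}A_jz^j$. With $\Omega=E\mathbf X_t\mathbf X_t'$, define
$$e_t=\Pi^{(p)}(B)X_t,\qquad r_t=e_t-\varepsilon_t,\qquad \xi_t=\Omega^{-1/2}\mathbf X_t,$$
$$G_k=\frac1{n_k}\sum_{t\in\mathcal T_k}\xi_t\xi_t',\qquad g_k=\frac1{n_k}\sum_{t\in\mathcal T_k}e_t\xi_t'.$$
Note that $Ee_t\xi_t'=Er_t\xi_t'=0$. For $1\le j\le m$, let $c_j=E\xi_t\varepsilon_{t-j}'$ and $\zeta_{jt}=\varepsilon_{t-j}-c_j'\xi_t$. Thus $\zeta_{jt}$ is the residual of $\varepsilon_{t-j}$ after projection on $\mathbf X_t$. Finally, $\mathcal F_k$ is generated by the innovations up to the last point of $\mathcal T_k$.

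**Proof of Theorem 2.1.** We use three facts, established in Lemmas 4.1, 4.3 and 4.4 respectively:
$$E|r_t|^2+E|\zeta_{jt}|^2\lesssim p^{-2s},\qquad\|\Gamma(\xi)\|\lesssim p\delta^{-2\bar d};\tag{8}$$
$$E\|G_k-I\|\lesssim\delta^\gamma;\tag{9}$$
and, for $k\ge1$ and any $\mathcal F_{k-1}$-measurable vector $v$ with $|v|\le1$,
$$E|g_kv|\lesssim\psi_n:=\delta^{-\bar d}n^{-1/2}+p^{-2s}.\tag{10}$$

By (9), we may work on the event $\max_k\|G_k-I\|\le1/10$. There $M=G_0^{-1}$ has norm at most $2$, and $Q_k=I-G_kM$ has norm at most $2/9<e^{-1}$. In terms of $\Delta_k=(\hat A_k-A)\Omega^{1/2}$, the recursion (5) reads
$$\Delta_{K+1}=g_0M,\qquad \Delta_k=g_kM+\Delta_{k+1}Q_k .$$

Put $\sigma_n=\delta^{1/2}+p^{-s}$. We have
$$g_k=\mathcal A(\varepsilon,\xi)+\mathcal A(r,\xi),\qquad (G_k-I)c_j=\mathcal A(\xi,\varepsilon_{\cdot-j})-\mathcal A(\xi,\zeta_j).$$
Since $E|\xi_t|^2=qp$, (7) and (8) give
$$E\|g_k\|^2+E\|(G_k-I)c_j\|^2\lesssim\sigma_n^2.\tag{11}$$
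Also $\sigma_n\psi_n\le C\varrho_n$, because $\delta^{-\bar d}n^{-1/2}\le p^{-1/2}\le p^{-s}$.

Let $v$ be a random matrix with at most $qm$ columns and $\|v\|=\tilde O_p(\sigma_n)$. We claim that
$$g_1v=\tilde O_p(\varrho_n)\ \text{ if $v$ is $\mathcal F_0$-measurable},\qquad \Delta_2v=\tilde O_p(\varrho_n)\ \text{ if $v$ is $\mathcal F_1$-measurable}.\tag{12}$$
The first assertion follows from (10), applied to the columns of $v/\|v\|$. For the second, write
$$\Delta_2v=\sum_{k=2}^Kg_kv_k+g_0MQ_K\cdots Q_2v,\qquad v_k=MQ_{k-1}\cdots Q_2v .$$
Because the recursion runs backwards in time, $v_k$ is $\mathcal F_{k-1}$-measurable. Also $\|v_k\|\le2\|v\|$. Applying (10) to the columns of $v_k/\|v_k\|$ shows that the sum is $\tilde O_p(\sigma_n\psi_n)$. The last term is $\tilde O_p(e^{-K})=\tilde O_p(1/n)$. This proves (12).

Now let $\mathbf c=(c_1,\dots,c_m)$. Then
$$\Delta_1\mathbf c=g_1\mathbf c+g_1(M-I)\mathbf c+\Delta_2Q_1\mathbf c .$$
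By (11), both $(M-I)\mathbf c=-M(G_0-I)\mathbf c$ and $Q_1\mathbf c=-(G_1-I)\mathbf c-G_1(M-I)\mathbf c$ are $\tilde O_p(\sigma_n)$. Hence $\Delta_1\mathbf c=g_1\mathbf c+\tilde O_p(\varrho_n)$ by (12). On the block $\mathcal T_1$,
$$g_1c_j=R_j+\mathcal A(r,\varepsilon_{\cdot-j})-\mathcal A(\varepsilon,\zeta_j)-\mathcal A(r,\zeta_j).$$
By (7) and (8), the two middle terms have expected norm $\lesssim n^{-1/2}p^{-s}\le p^{-2s}$. By the Cauchy–Schwarz inequality, the last term has expected norm $\lesssim p^{-2s}$. Thus $\Delta_1c_j=R_j+\tilde O_p(\varrho_n)$, uniformly in $j\le m$.

On the other hand,
$$\Delta_1c_j=\sum_{l=1}^j(\hat\Phi_l-A_l)\Psi_{j-l}\Sigma .$$
Since $r_t$ has transfer function $(\Pi^{(p)}-\Pi)\Psi$ and is uncorrelated with $\xi_t$,
$$\sum_{l=1}^j(\Phi_l-A_l)\Psi_{j-l}\Sigma=Er_t\varepsilon_{t-j}'=Er_t\zeta_{jt}',$$
which has norm $\lesssim p^{-2s}$. Subtracting,
$$\sum_{l=1}^j(\hat\Phi_l-\Phi_l)\Psi_{j-l}=R_j\Sigma^{-1}+\tilde O_p(\varrho_n).$$
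Multiply on the right by $\Pi_{k-j}$ and sum over $j\le k$. As $\|\Pi_j\|\le\|\Pi\|_1\le C$, we obtain the expansion of $\hat\Phi_k$.

Before symmetrization, the estimator of $\Sigma$ equals
$$\frac1{n_1}\sum_{t\in\mathcal T_1}e_te_t'-g_1Mg_0'-\Delta_2(g_1'-G_1Mg_0').$$
The last two terms are $\tilde O_p(\varrho_n)$ by (11) and (12). The first is $R_0+\tilde O_p(p^{-2s})$ by (7) and (8). ◊

The lemmas use polynomial approximations to the two factors of $\Psi$. Let $J$ and $\check J$ be the Fejér means of degree $\lfloor p/2\rfloor$ of $H^{-1}$ and $H$. Both functions are Hölder continuous with exponent $s$. Hence, using the maximum principle,
$$J(0)=I,\qquad \sup_{|z|\le1}\big(\|JH-I\|+\|\check J-H\|\big)\le Cp^{-s}.\tag{13}$$

Let $h=8p^{-1}\log p$. Let $F$ and $\check F$ be the Taylor polynomials of degree $\lfloor p/2\rfloor$ of $D((1-h)z)$ and of its inverse. The binomial coefficients involved are bounded by one, so both remainders are at most $(1-h)^{p/2}/h\le p^{-3}$ on the closed disc. The diagonal entries being approximated have modulus between $h^{1/2}$ and $h^{-1/2}$ there. So $F$ is invertible on the closed disc, and $|F_{ll}(\omega)|$ is within constant factors of $(|\omega|+h)^{d_l}$.

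Put $U=FD^{-1}$ and $w(\omega)=1+(p|\omega|)^{-2\bar d}$. The diagonal entries of $U$ are $\{1+hz/(1-z)\}^{d_l}\{1+O(p^{-2})\}$. They are $1+O(h/|\omega|)$ for $|\omega|>h$, and $O\{(h/|\omega|)^{\bar d}\}$ for $|\omega|\le h$. Therefore
$$\|F\check F-I\|_\infty\le C/p,\qquad\|U-I\|_2\lesssim p^{-1/2},\qquad\|U(\omega)\|^2\lesssim w(\omega).\tag{14}$$

**Lemma 4.1.** *The bounds (8) hold. Every row polynomial $P$ of degree at most $p$ satisfies*
$$\|PF^{-1}\|_\infty\lesssim p^{1/2}\|P\|_f,\qquad \|PF^{-1}\|_2\lesssim\|P\|_f.\tag{15}$$
*Moreover, $\xi_t=b(B)\eta_t$, where $\|b(\omega)\|_{HS}^2\lesssim pw(\omega)$.*

**Proof of Lemma 4.1.** The kernel $\mathsf D(u)=\sum_{j=0}^pe^{iju}$ reproduces $P$, and $|\mathsf D(u)|\le Cp/(1+p|u|)$ on $[-\pi,\pi]$. By the Cauchy–Schwarz inequality and $|2d_l|<1$,
$$|P_l(\omega)|^2\le C\|P\|_f^2\int|u|^{2d_l}|\mathsf D(\omega-u)|^2du\le Cp\,(|\omega|+1/p)^{2d_l}\|P\|_f^2 .$$
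This gives the first part of (15). For the second, use the first on $|\omega|\le h$. On $|\omega|>h$, the entries of $F$ and $D$ are comparable.

For a complex unit vector $v$ we have $v^*b=P_v\Psi\Sigma^{1/2}=P_vF^{-1}UH\Sigma^{1/2}$, where $P_v$ has degree at most $p$ and $\|P_v\|_f=1$. Since $b$ has $q$ columns, (14) and (15) give the bound on $b$.

Split the spectral density of $\xi$ at $|\omega|=1/n$. Bound the outer part of $\Gamma(\xi)$ by the supremum of its symbol, and the inner part by its trace. Then
$$\|\Gamma(\xi)\|\lesssim p\sup_{|\omega|>1/n}w+np\int_{|\omega|\le1/n}w\lesssim p\delta^{-2\bar d}.$$

Among matrix polynomials $P$ of degree at most $p$ with $P(0)=I$, the polynomial $\Pi^{(p)}$ minimizes $E|P(B)X_t-\varepsilon_t|^2$. The choice $P=JF$ gives
$$P\Psi-I=J(U-I)H+(JH-I).$$
So $E|r_t|^2\lesssim p^{-2s}$ by (13) and (14). Finally, $\Pi^{(p-j)}(B)X_{t-j}$ is a linear function of $\mathbf X_t$. The same bound at order $p-j\ge p/2$ therefore controls $\zeta_{jt}$. ◊

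**Lemma 4.2.** *We have $\|\Pi^{(p)}F^{-1}\|_\infty\lesssim1$ and $\|\Gamma(r)\|\lesssim\delta^{-2\bar d}$.*

**Proof of Lemma 4.2.** Let $f_0=H\Sigma H^*$ and $f_1=F^{-1}f_0(F^{-1})^*$. Let $\mathcal P$ be the space of row polynomials of degree at most $p-1$. Let $P^\circ$ be the prediction error polynomial of order $p$ for the spectral density $f_1$. Thus $P^\circ(0)=I$, and its rows are orthogonal to $z\mathcal P$ in $L^2(f_1)$. We first show that
$$\|P^\circ F^{-1}\|_\infty\le C.\tag{16}$$

The polynomial $\Lambda=\Sigma^{-1/2}JF$ has degree at most $p$ and is invertible on the closed disc. By (13), $\Lambda f_1\Lambda^*=I+\Upsilon$ with $\|\Upsilon\|_\infty\le Cp^{-s}$.

Consider the subspace $\mathcal M=\mathcal P\Lambda^{-1}$ of the Hardy space $\mathbb H^2$ of row functions. If $g=P\Lambda^{-1}\in\mathcal M$, then
$$\frac{g-g(0)}z=\frac{P-g(0)\Lambda}z\,\Lambda^{-1}\in\mathcal M .$$
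So $\mathbb H^2\ominus\mathcal M$ is shift invariant and has finite codimension. By the Beurling–Lax theorem [Lax (1959)], it equals $\mathbb H^2\Theta$ for a $q\times q$ analytic function $\Theta$ that is unitary on the circle. The orthogonal projection of $L^2$ onto $z\mathcal M$ is therefore
$$\mathsf Qg=[g]_+-[g\Theta^*]_+\Theta,$$
where $[\cdot]_+$ retains the strictly positive powers of $z$. By the theorem of M. Riesz, $\mathsf Q$ is bounded on $L^\ell$ for $1<\ell<\infty$, with a bound depending only on $\ell$ and $q$.

Write $P^\circ\Lambda^{-1}=\Sigma^{1/2}+\chi$. The rows of $\chi$ lie in $z\mathcal M$. The orthogonality relations say that $\mathsf Q\{(\Sigma^{1/2}+\chi)(I+\Upsilon)\}=0$, row by row. Equivalently,
$$\chi=-\mathsf Q\{(\Sigma^{1/2}+\chi)\Upsilon\}.$$
Hence $\|\chi\|_\ell\le C_\ell p^{-s}$ for each fixed $\ell$ and all large $p$.

The norms of $f_1^{\pm1}$ and $\Lambda^{\pm1}$ are bounded by a fixed power of $p$. So are the coefficients of $P^\circ$, by its minimizing property. Thus $\chi$ has Lipschitz constant at most $p^{C_0}$, with $C_0$ not depending on $\ell$. If $\|\chi(\omega)\|>1$ at some point, then $\|\chi\|>1/2$ on an arc of length $p^{-C_0}$. For $\ell>C_0/s$ and large $p$, this contradicts the $L^\ell$ bound. So $\|\chi\|_\infty\le1$, and (16) follows from $P^\circ F^{-1}=(\Sigma^{1/2}+\chi)\Sigma^{-1/2}J$.

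Next let $P\in z\mathcal P$ be a row of $P^\circ-\Pi^{(p)}$, and let $P^\circ_l$ be the corresponding row of $P^\circ$. The orthogonality relations for $f$ and for $f_1$ give
$$\|P\|_f^2=\int P^\circ_l(f-f_1)P^*=\int P_l^\circ F^{-1}\{(U-I)f_0U^*+f_0(U-I)^*\}(PF^{-1})^* .$$
By (14), (15) and (16), the right side is at most
$$C\|U-I\|_2\big(\|PD^{-1}\|_2+\|PF^{-1}\|_2\big)\lesssim p^{-1/2}\|P\|_f .$$
So $\|P\|_f\lesssim p^{-1/2}$, and (15) gives $\|PF^{-1}\|_\infty\lesssim1$. With (16), this proves the first assertion.

The transfer function of $r_t$ is $\Pi^{(p)}F^{-1}UH-I$, so its spectral density is $\lesssim w$. The second assertion now follows as for $\Gamma(\xi)$. ◊

**Lemma 4.3.** *The bound (9) holds.*

**Proof of Lemma 4.3.** Let $\Xi$ be the matrix with rows $\xi_t'$, $t\in\mathcal T_k$. Then $G_k=\Xi'\Xi/n_k$. Write $b=b^{lo}+b^{hi}$, where $b^{lo}$ is the restriction of $b$ to $|\omega|\le\delta^{1/2}/p$. By Lemma 4.1,
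$$\int\|b^{lo}\|_{HS}^2\lesssim\delta^{1/2-\bar d},\qquad \sup_\omega\|b^{hi}\|_{HS}^2\lesssim n\delta^{1/2}.$$
Let $\tau=\delta^{-1/16}$, and let $\eta_t^\circ$ be $\eta_t\mathbf 1(|\eta_t|\le\tau)$ minus its mean. Then $E|\eta_t-\eta^\circ_t|^2\le C\tau^{-2}$. Let $\Xi^\circ$ have rows $\{b^{hi}(B)\eta_t^\circ\}'$.

We bound the contribution of $b^{lo}$ by its Hilbert–Schmidt norm, and those of $b^{hi}$ by Lemma 4.5(a). This gives
$$E\|\Xi^\circ\|^2\lesssim n,\qquad E\|\Xi-\Xi^\circ\|^2\lesssim n(\delta^{1/2-\bar d}+\tau^{-2}+\delta^{1/2}).$$
So $E\|\Xi'\Xi-\Xi^{\circ\prime}\Xi^\circ\|\lesssim n\delta^\gamma$, and the two expectations differ by no more than this. By Lemma 4.5(b),
$$E\|\Xi^{\circ\prime}\Xi^\circ-E\Xi^{\circ\prime}\Xi^\circ\|\lesssim\tau^2n\delta^{1/4}=n\delta^{1/8}.$$
Since $EG_k=I$, the result follows. ◊

**Lemma 4.4.** *The bound (10) holds.*

**Proof of Lemma 4.4.** We have $g_kv=n_k^{-1}\sum_t\varepsilon_t\xi_t'v+\mathcal A(r,\xi)v$. The first term is a sum of martingale differences. Its second moment is $n_k^{-1}\operatorname{tr}(\Sigma)E(v'G_kv)$, which is $\lesssim1/n$ by (9).

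For the second term, split $\Psi$ into
$$\Psi^{(1)}=\check F\check J,\qquad\Psi^{(2)}=\check F(H-\check J),\qquad\Psi^{(3)}=(D^{-1}-\check F)H .$$
By (13) and (14),
$$\|F\Psi^{(1)}\|_\infty\le C,\qquad\|F\Psi^{(2)}\|_\infty\le Cp^{-s},\qquad\|F\Psi^{(3)}\|_2\lesssim p^{-1/2}.$$
Define $\xi_t^{(i)}$ and $e_t^{(i)}$ by replacing $X_t$ with $\Psi^{(i)}(B)\varepsilon_t$ in $\xi_t$ and $e_t$. Put $r_t^{(1)}=e_t^{(1)}-\varepsilon_t$, and $r_t^{(i)}=e_t^{(i)}$ for $i=2,3$. Inserting $F^{-1}F$ in the transfer functions, we obtain the following from (15) and Lemma 4.2.

- The process $\xi^{(1)}$ has covariance of norm $\lesssim1$ and spectral density of trace $\lesssim p$. The same holds for $p^s\xi^{(2)}$.
- The spectral densities of $r^{(1)}$ and $p^sr^{(2)}$ are $\lesssim1$.
- We have $E|\xi_t^{(3)}|^2\lesssim1$ and $E|r_t^{(3)}|^2\lesssim1/p$.

Since $\Psi^{(1)}$ has degree at most $p$, the variables $\xi_t^{(1)}$ and $r_t^{(1)}$ depend only on $\varepsilon_{t-2p},\dots,\varepsilon_t$. For $t\in\mathcal T_k$ they are independent of $\mathcal F_{k-1}$. Let $r_t^\circ=E(r_t^{(2)}\mid\mathcal F_{k-1})$ and $r_t^\bullet=r_t^{(1)}+r_t^{(2)}-r_t^\circ$. Then
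$$\mathcal A(r,\xi)=\mathcal A(r,\xi^{(2)})+\mathcal A(r,\xi^{(3)})+\mathcal A(r^{(3)},\xi^{(1)})+\mathcal A(r^\bullet,\xi^{(1)})+\mathcal A(r^\circ,\xi^{(1)}).$$
We treat the five terms in turn.

1. Let $\Xi^{(2)}$ have rows $\xi_t^{(2)\prime}$. After rescaling, Lemma 4.5(a) gives $E\|\Xi^{(2)}\|^2\lesssim np^{-2s}$. Hence
$$E\|\mathcal A(r,\xi^{(2)})\|\le2n_k^{-1}(n_kE|r_t|^2)^{1/2}(E\|\Xi^{(2)}\|^2)^{1/2}\lesssim p^{-2s}.$$

2. By (7) and Lemma 4.2, $E\|\mathcal A(r,\xi^{(3)})\|^2\lesssim\delta^{-2\bar d}/n$.

3. By (7) and $\|\Gamma(\xi^{(1)})\|\lesssim p$, we have $E\|\mathcal A(r^{(3)},\xi^{(1)})\|^2\lesssim1/n$.

4. The pair $(r^\bullet,\xi^{(1)})$ is independent of $v$, and $\Gamma(r^\bullet)\le\Gamma(r^{(1)}+r^{(2)})$. Conditioning on $v$ and using (7), we get $E|\mathcal A(r^\bullet,\xi^{(1)})v|^2\lesssim1/n$.

5. Here $Er_t^\circ\xi_t^{(1)\prime}=0$. Let $\hat r(\omega)=\sum_{t\in\mathcal T_k}r_t^\circ e^{it\omega}$, and let $\phi_v$ be the spectral density of $v'\xi_t^{(1)}$ for fixed $v$. Then
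$$E\{|\mathcal A(r^\circ,\xi^{(1)})v|^2\mid\mathcal F_{k-1}\}=n_k^{-2}\int|\hat r|^2\phi_v\le n_k^{-2}\|\hat r\|_4^2\,\|\phi_v\|_2 .$$
Since $\int\phi_v\lesssim1$ and $\sup\phi_v\lesssim p$, we have $\|\phi_v\|_2\lesssim p^{1/2}$. The variable $\hat r(\omega)$ is linear in the innovations, so
$$E|\hat r(\omega)|^4\le C\{E|\hat r(\omega)|^2\}^2\lesssim(np^{-2s})^2 .$$
Thus $E|\mathcal A(r^\circ,\xi^{(1)})v|\lesssim n^{-1/2}p^{1/4-s}$. This is at most $n^{-1/2}$ if $s\ge1/4$, and at most $p^{-2s}$ otherwise.

Adding the five bounds proves (10). ◊

**Proof of Theorem 2.2.** The block triangular matrix $(\Pi_{k-j})_{j,k\le m}$ and its inverse $(\Psi_{k-j})_{j,k\le m}$ have norm at most $Cm$. So (6) gives $\|V\|+\|V^{-1}\|\lesssim1$. The condition on $p$ implies $\sqrt n\varrho_n\le2\delta^\gamma$. By Theorem 2.1, $\|\hat V-V\|=\tilde O_p(n^{-1/2})$ and
$$\sqrt{n_1}V^{-1/2}(\hat\theta-\theta)=n_1^{-1/2}\sum_{t\in\mathcal T_1}y_t+\tilde O_p(\delta^\gamma).$$
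Here $y_t$ is a fixed linear function of $(\varepsilon_t\varepsilon_{t-j}')_{1\le j\le m}$. It is a stationary martingale difference sequence with identity covariance and $E|y_t|^4\lesssim1$.

Cut $\mathcal T_1$ into runs of length $\lfloor\sqrt n\rfloor$. Discard the incomplete run and the first $m$ terms of each of the others. The run sums are then iid. After standardization their third absolute moments are $\lesssim1$, by Burkholder's inequality. Their standardized total $Y$ differs from $n_1^{-1/2}\sum_ty_t$ by $\tilde O_p(n^{-1/4})$.

Bentkus (2003) showed that the normalized sum of $k$ standardized iid vectors in $\mathbb R^\nu$ has normal approximation error at most $C\nu^{1/4}k^{-1/2}$ times their third absolute moment, uniformly over convex sets. For $Y$ this error is $\lesssim n^{-1/4}$.

Let $\mu=\sqrt{n_1}V^{-1/2}\theta$ and $x=c_{\nu,\alpha}^{1/2}=O(\sqrt m)$. We have
$$T_n^{1/2}=\{1+\tilde O_p(n^{-1/2})\}\,|\mu+Y+\tilde O_p(\delta^\gamma)|.$$
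For small $\gamma$, outside an event of uniformly vanishing probability,
$$\{|\mu+Y|>x+\delta^{\gamma/2}\}\subset\{T_n>x^2\}\subset\{|\mu+Y|>x-\delta^{\gamma/2}\}.$$
A convex set in $\mathbb R^\nu$ has standard Gaussian surface area at most $4\nu^{1/4}$ [Ball (1993)]. So the shell between these two spheres has Gaussian measure $\lesssim\delta^{\gamma/2}$, uniformly in $\mu$. The theorem follows. ◊

**Proof of Theorem 3.1.** Under $P_\vartheta$, the matrix $H(z)-I$ has the single nonzero entry $\vartheta z$, so $P_\vartheta\in\mathcal C(s)$. The only nonzero covariances are
$$\operatorname{var}(X_{1t})=1+\vartheta^2,\qquad\operatorname{var}(X_{2t})=1,\qquad\operatorname{cov}(X_{1t},X_{2,t-1})=\vartheta.\tag{17}$$
Put $\sigma^2=1-\vartheta+\vartheta^2$ and $\beta=\vartheta^{1/2}/\sigma$. Then $\sigma^2\ge7/8$ and $\beta^2\le n^{-2s}/7$. Let $\varepsilon_t$ be Gaussian with covariance $\operatorname{diag}(\sigma^2,1-\vartheta)$, and define
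$$X_{1t}=\varepsilon_{1t}+\beta\varepsilon_{1,t-n-1},\qquad X_{2t}=\varepsilon_{2t}+\beta\varepsilon_{1,t-n}.$$
The corresponding $H$ satisfies $\|H-I\|\le(2/7)^{1/2}$ on the closed disc. Its Hölder constant is at most $2\sqrt2\,\beta(n+1)^s<2$. So this law belongs to $\mathcal C(s)$.

Since $H$ is lower triangular, so is $\Pi$, and $X_2$ does not Granger-cause $X_1$. The relations (17) hold again, because $\beta^2\sigma^2=\vartheta$. All other nonzero covariances are at lags $n$ and $n+1$, which do not occur in a sample of length $n$. The two Gaussian samples therefore have the same distribution. ◊

It remains to prove the auxiliary bounds on data matrices. We use two known inequalities. First, for independent centered random matrices $S_i$ whose two dimensions sum to $d$,
$$E\Big\|\sum_iS_i\Big\|^2\le C\log^2d\,\Big\{\Big\|\sum_iES_iS_i'\Big\|+\Big\|\sum_iES_i'S_i\Big\|+E\max_i\|S_i\|^2\Big\};\tag{18}$$
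see Tropp (2016, Theorem I). Second, for independent random signs $\varsigma_\alpha,\tilde\varsigma_\beta$ and fixed matrices $M_{\alpha\beta}$,
$$E\Big\|\sum_{\alpha,\beta}\varsigma_\alpha\tilde\varsigma_\beta M_{\alpha\beta}\Big\|\le C\log d\,\max\Big\{\Big\|\sum M_{\alpha\beta}M_{\alpha\beta}'\Big\|^{1/2},\Big\|\sum M_{\alpha\beta}'M_{\alpha\beta}\Big\|^{1/2},\|(M_{\alpha\beta})\|,\|(M_{\beta\alpha})\|\Big\}.\tag{19}$$
The last two matrices are block matrices with row index $\alpha$ and column index $\beta$, and $d\ge2$ bounds the ranks of all four. This is the noncommutative Khintchine inequality for chaos [Haagerup and Pisier (1993); Rauhut (2010, Theorem 6.22)], with Schatten exponent of order $\log d$.

**Lemma 4.5.** *Let $u_t\in\mathbb R^q$ be iid with mean zero and $E|u_t|^4\le C$. Let $b_j$, $j\in\mathbb Z$, be real $qp\times q$ matrices with $\sum_jb_jb_j'\le I$ and $\sup_\omega\|\sum_jb_je^{ij\omega}\|_{HS}^2\le\kappa$, where $1\le\kappa\lesssim n$. Let $\Xi$ have rows $(\sum_jb_ju_{t-j})'$, $t\in\mathcal T_k$. Then:*

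(a) *$E\|\Xi\|^2\lesssim n(E|u_t|^2+\delta^{1/2})$;*

(b) *if $|u_t|\le\tau$ with $\tau\ge1$, then $E\|\Xi'\Xi-E\Xi'\Xi\|\lesssim\tau^2(n\kappa)^{1/2}$.*

**Proof of Lemma 4.5.** Write $\Xi=\sum_i\Xi_i$, where $\Xi_i$ has rows $(b_{t-i}u_i)'$. We may restrict $i$ to a finite set and pass to the limit.

(a) We have $\|E\Xi'\Xi\|\le nE|u_t|^2$ and $\|E\Xi\Xi'\|\le\kappa E|u_t|^2$. Also $\|\Xi_i\|\le\beta_i|u_i|$, where $\beta_i^2=\|\sum_{t\in\mathcal T_k}b_{t-i}b_{t-i}'\|$ satisfies $\beta_i\le1$ and $\sum_i\beta_i^2\le nqp$. Hence
$$E\max_i\|\Xi_i\|^2\le\Big(\sum_iE\|\Xi_i\|^4\Big)^{1/2}\le Cn\delta^{1/2},$$
and (18) gives (a).

(b) The matrices $\Xi_i'\Xi_i$ are independent and have norm at most $\tau^2$. Moreover $\|\sum_iE(\Xi_i'\Xi_i)^2\|\le\tau^4n$. By (18), their centered sum has expected norm $\lesssim\tau^2n^{1/2}$.

For the off-diagonal part, let $\tilde\Xi$ be an independent copy of $\Xi$. The sum $\sum_{i\ne j}\Xi_i'\Xi_j$ is four times the average, over all subsets $S$ of indices, of $\sum_{i\in S,\,j\notin S}\Xi_i'\Xi_j$. Each of these has the law of a conditional expectation of $\Xi'\tilde\Xi$. So it suffices to bound $E\|\Xi'\tilde\Xi\|$.

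Let $\mathbf e_l$ be the coordinate vectors of $\mathbb R^q$, and let $\varsigma$ be a vector of $q$ independent signs. For convex $\phi$,
$$E\phi(u_i)\le\frac1q\sum_lE\phi(qu_{il}\mathbf e_l)\le\frac1q\sum_lE\phi(q\tau\varsigma_l\mathbf e_l)\le E\phi(q\tau\varsigma).$$
We may thus replace the $u_i$ and their copies, one at a time, by sign vectors, at the cost of a factor $(q\tau)^2$. Now apply (19) with $M_{\alpha\beta}=Y_\alpha'Y_\beta$. Here, for $\alpha=(i,l)$, the matrix $Y_\alpha$ has rows $(b_{t-i}\mathbf e_l)'$.

Since $\sum_\alpha Y_\alpha'Y_\alpha\le nI$ and $\sum_\alpha Y_\alpha Y_\alpha'\le\kappa I$, the first two quantities in (19) are at most $(n\kappa)^{1/2}$, and the third is at most $\kappa$. The corresponding ranks are at most $n$.

For the fourth, let $N_t$ be the matrix whose column $\alpha$ is $b_{t-i}\mathbf e_l$. By Parseval's identity, $\sum_tN_t'N_t\le\kappa I$. For matrices $\mathbf x,\mathbf y$ with columns $x_\alpha,y_\beta\in\mathbb R^{qp}$, the Cauchy–Schwarz inequality gives
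$$\sum_{\alpha,\beta}x_\alpha'Y_\beta'Y_\alpha y_\beta=\sum_{t\in\mathcal T_k}\operatorname{tr}(N_t\mathbf x'N_t\mathbf y')\le\kappa\|\mathbf x\|_{HS}\|\mathbf y\|_{HS}.$$
So the fourth quantity is at most $\kappa$. The same identity shows that the rank of that matrix is at most $n(qp)^2$. Since $\kappa\lesssim(n\kappa)^{1/2}$, (b) follows. ◊
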